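# Conformal quasi-local energies in general relativity: the full conformal algebra and the positivity conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mondal and Yau attached a quasi-local energy to the scaling field of Minkowski space. For vacuum data of order one they proved a finiteness theorem and an evolution law. We extend both to all fifteen conformal Killing fields, allowing matter and slower decay. The special conformal fields require a modified definition, which we characterize as the smallest nonnegative one. We also disprove the Mondal–Yau positivity conjecture. It fails near every point of a vacuum spacetime where the Weyl tensor is neither zero nor of type N, although it holds on large coordinate spheres.

## 1. Introduction

Gravitational energy has no local density, so one assigns it to closed spacelike surfaces. Wang and Yau [WY] do this by comparing a surface with an isometric copy in Minkowski space. Chen, Wang and Yau [CWY2] used the same comparison to attach a charge to each Killing field. They proved finiteness and conservation at spatial infinity for vacuum data of order one.

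Motivated by the weighted energies of [CK], Mondal and Yau [MY] applied this construction to the scaling field $S=X^\mu\partial_\mu$ and proved the corresponding two theorems. They left two problems, which to our knowledge have remained open.

1. Modify the definition so that it gives meaningful charges for the special conformal fields $I_b=\langle X,X\rangle b-2\langle b,X\rangle X$, in particular for the inversion generator $I=I_{\partial_0}$.
2. Decide whether the scaling energy is positive, as they conjectured because $S$ is timelike inside the future light cone.

We solve the first problem and answer the second in the negative.

Let $\mathfrak c$ be the space of conformal Killing fields of $(\mathbb R^{3,1},\eta=\langle\cdot,\cdot\rangle)$. Let $\mathfrak w\subset\mathfrak c$ be spanned by the Killing fields and $S$. Consider a spacelike sphere $\Sigma$ with metric $\sigma$ and spacelike mean curvature vector $H=-|H|e_3$. Let $e_4$ be the future unit normal orthogonal to $e_3$, and put $\alpha_H=\langle\nabla e_3,e_4\rangle$.

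An isometric embedding $X:\Sigma\to\mathbb R^{3,1}$ has corresponding data $|H_0|,\alpha_{H_0}$. For a future unit timelike vector $T_0=(a^0,a)$, put $\tau=-\langle X,T_0\rangle$ and
$$\rho=\frac{\sqrt{|H_0|^2+\frac{(\Delta\tau)^2}{1+|\nabla\tau|^2}}-\sqrt{|H|^2+\frac{(\Delta\tau)^2}{1+|\nabla\tau|^2}}}{\sqrt{1+|\nabla\tau|^2}},\qquad j=\rho\,d\tau-d\sinh^{-1}\frac{\rho\Delta\tau}{|H_0||H|}-\alpha_{H_0}+\alpha_H .$$

**Definition 1** ([CWY2, MY]). For $K\in\mathfrak c$, with tangential part $K^\top$ along $X(\Sigma)$,
$$E(K)=E(\Sigma,X,T_0,K)=-\frac1{8\pi}\int_\Sigma\big(\rho\langle K,T_0\rangle+j(K^\top)\big).$$
The pair $(X,T_0)$ is *optimal* if $\operatorname{div}j=0$.

For constant fields $b$ and for $S$, the tangential part is a gradient. An optimal pair therefore has
$$E(b)=-m\langle b,T_0\rangle,\qquad m=\frac1{8\pi}\int_\Sigma\rho,\qquad E(S)=\frac1{8\pi}\int_\Sigma\rho\tau. \tag{1.1}$$

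Suppose $m>0$, and take Lorentz coordinates with $T_0=\partial_0$. Let $B_i=X^i\partial_0+X^0\partial_i$. Define the *center* $c\in\mathbb R^{3,1}$ and the angular momentum $J\in\mathbb R^3$ by
$$mc^0=E(S),\qquad mc^i=E(B_i),\qquad \omega\cdot J=-E(\omega\times\vec X)\quad(\omega\in\mathbb R^3).$$
Thus $c$ is the unique origin about which $E(S)$ and all $E(B_i)$ vanish.

**Definition 2.** For $K\in\mathfrak c$, let $K_{[c]}\in\mathfrak w$ be its first-order Taylor polynomial at $c$. The *modified energy* is
$$\mathcal E(K)=E\Big(K_{[c]}+\frac{|J|^2}{4m^2}\,\Box K\Big).$$

Here $\Box I_b=4b$. The functional $\mathcal E$ is quasi-local and Poincaré covariant. It equals $E$ on $\mathfrak w$ and depends continuously on $E|_{\mathfrak w}$.

The algebra behind this definition comes from special relativity. Jaekel and Reynaud [JR] locate an event from the Poincaré and dilation charges and compute the special conformal charges of two photons. The two-twistor particle [P] is closely related, and $|J|/m$ is Møller's radius [M].

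**Definition 3.** An initial data set $(M,g,k)$ is *asymptotically flat of order* $q\in(\frac12,1]$ if

- $g-\delta=O(r^{-q})$ and $k=O(r^{-1-q})$ in a chart at infinity;
- the energy and momentum densities are $O(r^{-3-\epsilon})$ for some $\epsilon>0$;
- the ADM vector $(e,p)$ is future timelike.

We single out two classes.

**(A)** The order one data of [CWY2, MY]: $g=\delta+g^{(-1)}r^{-1}+g^{(-2)}r^{-2}+o(r^{-2})$ and $k=k^{(-2)}r^{-2}+k^{(-3)}r^{-3}+o(r^{-3})$, with coefficients depending only on the angles.

**(B)** Regge–Teitelboim data: the odd part of $g$ is $O(r^{-1-q})$, the even part of $k$ is $O(r^{-2-q})$, and the odd parts of the densities are $O(r^{-4-\epsilon})$.

Decay assumptions include spatial derivatives, each gaining a factor $r^{-1}$. We decrease $\epsilon$ so that $\epsilon<2q-1$, and write $m_\infty^2=e^2-|p|^2$. Large coordinate spheres $\Sigma_r$ have nearly round optimal embeddings $X_r$ (Proposition 2.5). We denote their energies by $E_r$ and $\mathcal E_r$.

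**Theorem 1.1 (Finiteness property).** *For data of class (A) or (B), the limit $\mathcal E_\infty(K)=\lim_{r\to\infty}\mathcal E_r(K)$ exists and is finite for every $K\in\mathfrak c$. In class (B), $\mathcal E_\infty(S)=-p\cdot C$, where $C$ is the center of mass of [RT, BO]. By contrast, $E_r(I)=(e+o(1))r^2$ for all asymptotically flat data.*

The proof replaces the series expansions of [MY] by the implicit function theorem. Each Killing charge is then a linear flux plus a quadratic remainder, and an exact identity reduces $S$ to the boosts.

**Theorem 1.2 (Conservation property).** *Let $(g(t),k(t))$ solve the Einstein equations and be asymptotically flat of order $q$. Assume that the lapse is $1+O(r^{-q})$, the shift is $O(r^{-q})$, and the stress-energy tensor is $O(r^{-3-\epsilon})$, with all bounds locally uniform in $t$. At time $t$ use the embedding $X_r+t\partial_0$. Then $\partial_tE_r(S)\to m_\infty^2/e$, whether or not $E_r(S)$ converges.*

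*If the initial data are of class (A) or (B), then $\mathcal E_\infty$ is finite at all times, the limiting center satisfies $\dot c=(1,p/e)$, and*
$$\partial_t\mathcal E_\infty(K)=\frac{m_\infty^2}{4e}\,(\operatorname{div}K)(c(t))\qquad\text{for every }K\in\mathfrak c. \tag{1.2}$$

For Killing fields and vacuum data of class (A), this is the conservation theorem of [CWY2]. For the inversion generator it gives $\partial_t^2\mathcal E_\infty(I)=2m_\infty^2/e$. For $S$ it says that $\mathcal E_\infty(S)/m_\infty$ is proper time along the world line of the center.

Without the translation by $t\partial_0$, which is the normalization of [MY], the rate for $S$ is $-|p|^2/e$. The law in [MY] is printed with the opposite sign, because the minus sign of Definition 1 is dropped in the first display of Section 4 there.

**Theorem 1.3 (Positivity property).** *Let $(X,T_0)$ be optimal with $m>0$.*

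1. *$\mathcal E(K)\ge0$ for every future causal $K\in\mathfrak c$, in particular for $I$.*
2. *Suppose a linear functional $\mathcal E'$ on $\mathfrak c$ equals $E$ on $\mathfrak w$ and is nonnegative on future causal fields. Then $\mathcal E'(I_{T_0})\ge\mathcal E(I_{T_0})$, with equality only if $\mathcal E'=\mathcal E$.*
3. *For asymptotically flat data, every translate of $X_r$ with image in the solid future light cone of the origin has $E(S)\ge(e-o(1))r$, uniformly in the translation.*

Part 3 confirms the conjecture of [MY] for large coordinate spheres. By (1.1), moving any embedding with $m>0$ far into the past makes $E(S)$ negative. The conjecture therefore has content only for images inside the future light cone. It is false there too.

**Theorem 1.4 (Failure of the positivity conjecture).** *Let $o$ be a point of a smooth vacuum spacetime at which the Weyl tensor is neither zero nor of Petrov type N. There are spheres $\Sigma_r$ that bound spacelike balls and shrink to $o$ as $r\to0$, with optimal pairs $(X_r,T_0(r))$ having the following properties. The projection of $X_r$ along $T_0(r)$ is convex, $X_r=O(r)$, and $m\asymp r^5$ is positive. For each $b\in\mathbb R^{3,1}$ and $K\in\mathfrak c$,*
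$$E(\Sigma_r,X_r+b,T_0(r),K)=-\kappa_r\,r^4\,(\operatorname{div}K)(b)+O(r^5), \tag{1.3}$$
*where $\kappa_r$ lies between two positive constants.*

*In particular, for any future timelike $b$ and small $r$, the image lies inside the future light cone, while $E(S)<0$ and $E(I)<0$.*

This applies at every point of the Schwarzschild and Kerr spacetimes. The reason for the failure is that on slightly nonplanar spheres $E(S)$ is linear in the Weyl tensor, whereas the mass is quadratic.

## 2. Evaluation of the energies: the embedding equations near a round sphere

Let $\widehat X$ be the unit sphere in $\mathbb R^3$, with metric $\widehat\sigma$, Laplacian $\widehat\Delta$ and area form $\widehat\mu$. Fix $l\ge4$. Let $\mathcal F\subset C^{l,1/2}(\mathbb S^2)$ consist of the functions with no harmonics of degree $0$ or $1$.

**Lemma 2.1.** *For $(\sigma,f)$ near $(\widehat\sigma,0)$ in $C^{l,1/2}\times\mathcal F$, there is an isometric embedding $X[\sigma,f]=(f,\widehat X+Z)\in C^{l,1/2}$ of $\sigma$. It depends smoothly on $(\sigma,f)$, and $Z=O(\|\sigma-\widehat\sigma\|+\|f\|^2)$.*

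*Proof.* We follow Weyl and Nirenberg [N]. Products of differentials are symmetrized. For $Z=d\widehat X(y)+v\widehat X$, the equation $2\,d\widehat X\cdot dZ=\gamma$ reads $L_y\widehat\sigma+2v\widehat\sigma=\gamma$.

The conformal Killing operator of $\mathbb S^2$ is elliptic and surjective. So the trace-free part of the equation determines a unique $y$ orthogonal to the conformal Killing fields, with one more derivative than $\gamma$. The trace determines $v$. Write $Z=G\gamma$. Linearizing the Gauss curvature gives
$$-2(\widehat\Delta+2)v=\operatorname{div}\operatorname{div}\gamma-\widehat\Delta\operatorname{tr}\gamma-\operatorname{tr}\gamma,$$
so $G$ is bounded on $C^{l,1/2}$.

When $\gamma=du\,du'$, the third derivatives on the right cancel. Hence $(u,u')\mapsto G(du\,du')$ is a bounded bilinear map on $C^{l,1/2}$. The implicit function theorem now solves
$$Z=G(\sigma-\widehat\sigma+df\,df-dZ\cdot dZ).\qquad\square$$

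The conditions on $f$ and $y$ only fix the ten Poincaré parameters.

Take $l=4$. Consider data $\mathbf d=(\sigma,|H|,\alpha_H)$ near $\mathbf d_0=(\widehat\sigma,2,0)$ in $C^{4,1/2}\times C^{2,1/2}\times C^{1,1/2}$, and let $a$ range over a fixed closed ball $\mathcal B\subset\mathbb R^3$. The next lemma reduces optimality to three equations for $a$. For related constructions see [CWY1, MTX].

**Lemma 2.2.** *There is a unique small $f(\mathbf d,a)\in\mathcal F$, smooth in $(\mathbf d,a)$, such that $X=X[\sigma,f]$ satisfies*
$$(\operatorname{div}j)\,\mu_\sigma=(w\cdot\widehat X)\,\widehat\mu\quad\text{for some }w\in\mathbb R^3.$$
*Define $P$ by $E(b)=-\langle b,P\rangle$, and put $F(\mathbf d,a)=E(T_0)$. The pair $(X,T_0)$ is optimal if $P$ is parallel to $T_0$, and also if $\partial_aF=0$.*

*Proof.* At $(\mathbf d,f)=(\mathbf d_0,0)$ we have $\rho=j=0$ for every $a$. To first order, varying $f$ leaves $Z$ and $|H_0|$ fixed and gives
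$$e_3=\widehat X-\tfrac12(\widehat\Delta f)\partial_0,\qquad e_4=\partial_0+\nabla f-\tfrac12(\widehat\Delta f)\widehat X,\qquad\alpha_{H_0}=\tfrac12d(\widehat\Delta+2)f.$$
The linearization of $\operatorname{div}j$ is therefore $-\frac12\widehat\Delta(\widehat\Delta+2)$. This is an isomorphism from $\mathcal F$ onto the part of $C^{0,1/2}$ of degree at least two. Since $\int\operatorname{div}j=0$, the implicit function theorem gives $f$.

Integration by parts gives
$$8\pi P=\Big(\int\rho\Big)T_0-\int X\,(w\cdot\widehat X)\,\widehat\mu=\Big(\int\rho\Big)T_0-(0,Aw), \tag{2.1}$$
where the matrix $A$ is close to $\frac{4\pi}3\mathrm{Id}$. So $P\parallel T_0$ forces $w=0$.

For fixed data, $E(T_0)$ is the Wang–Yau energy. It depends only on $\tau$, and its first variation is [WY]
$$\delta E(T_0)=-\frac1{8\pi}\int\delta\tau\,\operatorname{div}j. \tag{2.2}$$
Since $\partial_a\tau$ is close to $-\widehat X$, the equation $\partial_aF=0$ also forces $w=0$. $\square$

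**Lemma 2.3.** *Every optimal pair satisfies*
$$E(S)=D-\frac{a^i}{a^0}E(B_i),\qquad D:=\frac1{8\pi a^0}\int_\Sigma X^0\big(\rho+2j(\nabla\tau)\big). \tag{2.3}$$

*Proof.* For $B=a^iB_i$ we have $-\langle B,T_0\rangle=X^0-a^0\tau$ and $B^\top=\nabla(\tau X^0)-2X^0\nabla\tau$. Insert these in Definition 1, and use $\operatorname{div}j=0$ and (1.1). $\square$

We next identify the linear part of the Killing charges. For a perturbation $h$ of $\eta$ and a Killing field $K$, the superpotential of Abbott and Deser [AD] is
$$U^{\mu\nu}=-K^\alpha\partial^\beta\mathcal H^{\mu\nu}{}_{\alpha\beta}+\tfrac12\mathcal H^{\mu\nu}{}_{\alpha\beta}\,\partial^\beta K^\alpha,\qquad\mathcal H^{\mu\nu}{}_{\alpha\beta}=\delta^{\mu\nu\lambda}_{\alpha\beta\kappa}h^\kappa_\lambda .$$
It satisfies $\partial_\nu U^{\mu\nu}=-2\dot G(h)^\mu{}_\alpha K^\alpha$, where $\dot G$ is the linearized Einstein tensor.

For an embedded sphere $\iota$ near $(0,\widehat X)$, put $Q(h,K)=\frac1{16\pi}\int_\iota U^{43}$, with components in an adapted orthonormal frame. By Stokes' theorem, $8\pi Q$ is the flux of $\dot G(h)(K,\cdot)$ through a spanning ball. In particular $Q(L_\xi\eta,K)=0$.

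**Lemma 2.4.** *Regard $\iota$ as a surface in the metric $\eta+\lambda h$. Let $X_\lambda$ be a differentiable family of isometric embeddings of it into Minkowski space, equal to $\iota$ at $\lambda=0$. For every $T_0$ and every Killing field $K$,*
$$\partial_\lambda E(K)\big|_{\lambda=0}=Q(h,K).$$

*Proof.* Extend $\xi=\partial_\lambda X_\lambda|_{\lambda=0}$ to a vector field. To first order, the reference data are those of $\iota$ in $\eta+\lambda L_\xi\eta$. So both sides depend only on $h-L_\xi\eta$.

The tangential part of this tensor vanishes because $X_\lambda$ is isometric. Its other components can be made zero along $\iota$ by choosing the normal derivatives of $\xi$. We may thus assume that $\xi=0$ and that $h=0$ along $\iota$.

Let dots denote variations, let $A$ be a tangential index, and let $T^3,T^4$ be the normal components of $T_0$. Then
$$\nabla\tau=-T_0^\top,\qquad\Delta\tau=|H|T^3,\qquad\operatorname{div}K^\top=-|H|K^3,\qquad\dot\rho=-|H|^{\boldsymbol\cdot}/T^4 .$$
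The third identity uses the Killing equation. Integrating by parts,
$$8\pi\dot E=-\int\Big[\dot\rho\,(K^3T^3-K^4T^4)+\frac{\dot\rho\,T^3}{|H|}\operatorname{div}K^\top+\dot\alpha_H(K^\top)\Big]=-\int\Big[K^4|H|^{\boldsymbol\cdot}+\dot\alpha_H(K^\top)\Big].$$

Only normal derivatives of $h$ enter the varied Christoffel symbols. They give $\dot H=-\frac12(\partial_3h_{AA}\,e_3-\partial_4h_{AA}\,e_4)$, and hence
$$|H|^{\boldsymbol\cdot}=\tfrac12\partial_3h_{AA},\qquad\dot\alpha_H=d\Big(\frac{\partial_4h_{AA}}{2|H|}\Big)+\tfrac12(\partial_3h_{4A}-\partial_4h_{3A})\,e^A .$$
One more integration by parts yields
$$16\pi\dot E=-\int\big[K^4\partial_3h_{AA}+K^3\partial_4h_{AA}+K^A(\partial_3h_{4A}-\partial_4h_{3A})\big].$$
Expanding the Kronecker symbol, with $h=0$ along $\iota$, shows that the right side is $\int U^{43}$. $\square$

Now let $(g,k)$ be asymptotically flat. We use the convention $\partial_tg=-2Nk+L_Yg$ for lapse $N$ and shift $Y$. The data are then induced on $x^0=0$ by the metric $-(dx^0)^2+g-2x^0k$.

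Write $h=g-\delta$, $\bar h=h-(\operatorname{tr}_\delta h)\delta$ and $\bar k=k-(\operatorname{tr}_\delta k)\delta$. On $\Sigma_r$ the charge $Q$ is the usual Euclidean flux
$$Q_r(K)=\frac1{16\pi}\int_{|x|=r}\big(K^0\partial_j\bar h_{ij}-\bar h_{ij}\partial_jK^0-2\bar k_{ij}K^j\big)\nu^i. \tag{2.4}$$
The vector in parentheses has divergence $K^0\partial_i\partial_j\bar h_{ij}-2K^j\partial_i\bar k_{ij}$. The constraints give
$$\partial_i\partial_j\bar h_{ij},\ \partial_i\bar k_{ij}=O(r^{-3-\epsilon}). \tag{2.5}$$
Hence, for constant $b$ and for rotations and boosts $L$,
$$Q_r(b)=-\langle b,(e,p)\rangle+O(r^{-\epsilon}),\qquad Q_r(L)=O(r^{1-\epsilon}). \tag{2.6}$$

Let $z_r=(h(r\,\cdot),\,rk(r\,\cdot))$, regarded as an element of $C^5(\{\frac12\le|x|\le2\})$. Then $\|z_r\|=O(r^{-q})$.

**Proposition 2.5.** *For large $r$, the sphere $\Sigma_r$ has an optimal pair with*
$$X_r=(0,r\widehat X)+O(r^{1-q}),\qquad a_r=p/m_\infty+O(r^{-\epsilon}),\qquad\int(|\rho|+|j|)=O(r^{1-q}).$$
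*Its energies satisfy*
$$E_r(b)=Q_r(b)+rR_b(z_r,a_r),\quad E_r(L)=Q_r(L)+r^2R_L(z_r,a_r),\quad D_r=r^2R_D(z_r,a_r). \tag{2.7}$$
*Each $R$ is a smooth function, independent of $r$, with $|R|+|\partial_aR|=O(\|z\|^2)$ and $\|\partial_zR\|=O(\|z\|)$.*

*Proof.* The data of the rescaled sphere depend smoothly on $z=z_r$. Apply Lemma 2.2 with $\mathcal B$ centered at $p/m_\infty$.

By Lemma 2.4, $E(K)-Q(K)$ vanishes to second order at $z=0$, for every $a$ and every Killing field $K$. The same holds for $D$, since $X^0$, $\rho$ and $j$ all vanish at $z=0$. Undoing the scaling gives (2.7) with an arbitrary $a\in\mathcal B$ in place of $a_r$.

By (2.6), $P_r(a)=(e,p)+O(r^{-\epsilon})$ in $C^1(\mathcal B)$. Thus
$$a\mapsto\vec P_r(a)\big/\sqrt{-\langle P_r(a),P_r(a)\rangle}$$
is a contraction of $\mathcal B$. At its fixed point $a_r$ we have $P_r\parallel T_0$, so the pair is optimal. The remaining bounds follow from smooth dependence on $z_r$. $\square$

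By local uniqueness, in class (A) this is the embedding used in [CWY2, MY], up to a rigid motion.

### 2.1 Proof of Theorem 1.1

Since $\mathcal E$ depends continuously on $E|_{\mathfrak w}$ and $m_\infty>0$, it suffices to prove convergence on $\mathfrak w$. Translations are covered by (2.6) and (2.7). By (2.3), it remains to treat $Q_r(L)$, $r^2R_L$ and $r^2R_D$.

*Class (A).* The expansions give $Q_r(L)=c_1r+c_0+o(1)$, and (2.6) forces $c_1=0$. Also $rz_r$ converges to some $z_*$. Taylor's theorem gives
$$r^2R(z_r,a_r)\to\tfrac12\,\partial_z^2R(0,p/m_\infty)[z_*,z_*].$$

*Class (B).* Only the odd parts of the quantities in (2.5) contribute to $\partial_rQ_r(L)$. By the constraints and the parity conditions, these are $O(r^{-4-\epsilon})$. So $Q_r(L)$ converges, as in [RT, BO], and $Q_r(B_i)\to eC^i$ by the definition of $C$.

For the remainders, let $\Theta(h,k)(x)=(h(-x),-k(-x))$. This pulls the surface data back by the antipodal map and reverses the sign of $\alpha_H$. By uniqueness in Lemmas 2.1 and 2.2, at fixed $a$ it replaces $X(x)$ by $-X(-x)$. Then $\rho$ is pulled back, while $\tau$ and $j$ are pulled back and negated.

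It follows that $E(L)$ and $D$ change sign under $\Theta$. By (2.4), so does $Q(L)$. Thus $R_L$ and $R_D$ are odd, and for either of them
$$r^2|R(z_r,a_r)|\le \mathrm{const}\cdot r^2\|z_r\|\,\|z_r-\Theta z_r\|=O(r^{1-2q})\to0.$$
Now (2.3) gives $\mathcal E_\infty(S)=-p\cdot C$.

Finally, $I=r^2\partial_0+O(r^{2-q})$ along $X_r$. Hence
$$E_r(I)=r^2E_r(\partial_0)+O(r^{3-2q})=(e+o(1))r^2.\qquad\square$$

## 3. Time evolution of the total energies

Assume the hypotheses of Theorem 1.2. Write $E_r^\circ$ for the energies of the untranslated embedding $X_r$ at time $t$.

**Proposition 3.1.** *Locally uniformly in $t$,*
$$\partial_tE_r^\circ(b)=O(r^{-1-\epsilon}),\qquad\partial_tE_r^\circ(\omega\times\vec X)=O(r^{-\epsilon}),$$
$$\partial_tE_r^\circ(B_i)=p_i+O(r^{-\epsilon}),\qquad\partial_tE_r^\circ(S)=-\frac{|p|^2}e+O(r^{-\epsilon}).$$

*Proof.* The evolution equations and (2.5) give
$$\partial_th=-2k+L_Y\delta+O(r^{-2-\epsilon}),$$
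$$\partial_t\bar k=\dot G^{(3)}(h)-\big(\partial^2N-(\Delta N)\delta\big)+O(r^{-3-\epsilon}).$$
Here $\dot G^{(3)}$ is the linearized Einstein tensor of Euclidean space. Extend $h$, $N$ and $Y$ smoothly over $\mathbb R^3$, and differentiate (2.4).

The term $L_Y\delta$ contributes nothing, by the divergence formula following (2.4). The two explicit terms in $\partial_t\bar k$ are symmetric and divergence free. They therefore have zero flux against the Euclidean Killing field $K^j\partial_j$. Using (2.5) once more,
$$\partial_tQ_r(K)=\frac1{8\pi}\int_{|x|=r}\bar k_{ij}\,\partial_jK^0\,\nu^i+O\Big(r^{-1-\epsilon}\sup_{|x|=r}|K|\Big).$$
This proves the first three assertions with $Q_r$ in place of $E_r^\circ$.

Next, $\|\partial_tz_r\|=O(r^{-1-q})$. At fixed $a$, (2.7) gives $\partial_tP_r=O(r^{-1-\epsilon})+O(r^{-2q})$. Differentiating the fixed point equation then gives $\partial_ta_r=O(r^{-1-\epsilon})$. Consequently every remainder satisfies
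$$\partial_t\big[R(z_r,a_r)\big]=O(r^{-1-2q}),$$
and the first three assertions follow.

For the last one, differentiate (2.3). Use $\partial_tD_r=O(r^{-\epsilon})$, $E_r^\circ(B_i)=O(r^{1-\epsilon})$ and $a_r/a_r^0=p/e+O(r^{-\epsilon})$. $\square$

## 4. Proof of Theorem 1.2

Translation by $t\partial_0$ leaves the charges of translations and rotations unchanged, and gives
$$E_r(B_i)=E_r^\circ(B_i)+tE_r^\circ(\partial_i),\qquad E_r(S)=E_r^\circ(S)+tE_r^\circ(\partial_0).$$
By Proposition 3.1, $\partial_tE_r(K)\to0$ for every Killing field $K$, and
$$\partial_tE_r(S)\to e-\frac{|p|^2}e=\frac{m_\infty^2}e.$$
The convergence is locally uniform. In class (A) or (B), convergence at $t=0$ therefore propagates to all times, first on $\mathfrak w$ and then on $\mathfrak c$.

In the limit, $T_0$ and $J$ are constant and $\dot c=(m_\infty/e)T_0=(1,p/e)$. This proves (1.2) on $\mathfrak w$.

For the remaining fields, fix a time and take coordinates with $c=0$ and $T_0=\partial_0$ at that time. The evolution only translates the center, so covariance gives
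$$\partial_t\mathcal E_\infty(K)=\frac{m_\infty}e\,\mathcal E_\infty(\partial_0K).$$
Now $\partial_0I_b=2b^0S-2b^iB_i$ has zero energy by the definition of the center. Also $\operatorname{div}I_b=-8\langle b,X\rangle$ vanishes at $c$. So (1.2) holds for every $I_b$. $\square$

## 5. Proof of Theorem 1.3

Take coordinates with $c=0$ and $T_0=\partial_0$. Moving the origin changes $I_{T_0}$ by an element of $\mathfrak w$, so it does not affect part 2. Put $\ell=|J|/m$, and choose orthonormal vectors $u,v,\omega=u\times v$ with $J=|J|\omega$.

*Part 1.* We claim that
$$\mathcal E(K)=-\frac m2\sum_\pm\big\langle K(0,\pm\ell u),\ \partial_0\pm v\big\rangle .$$
On the spanning fields $b$, $B_i$, $S$, $\omega'\times\vec X$ and $I_b$, both sides take the values $mb^0$, $0$, $0$, $-\omega'\cdot J$ and $m\ell^2b^0$ respectively. This proves the claim. Since $\partial_0\pm v$ are future null, part 1 follows.

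*Part 2.* Consider $V=\ell^2\partial_0+I+2\ell\,\omega\times\vec X$. It is future causal, because
$$V^0=\ell^2+(X^0)^2+|\vec X|^2,\qquad|\vec V|^2\le4\big(\ell^2+(X^0)^2\big)|\vec X|^2\le(V^0)^2.$$
Moreover $\mathcal E(V)=2m\ell^2-2\ell|J|=0$. The linear form $\phi(b)=(\mathcal E'-\mathcal E)(I_b)$ therefore satisfies $\phi(\partial_0)=\mathcal E'(V)\ge0$.

Suppose equality holds, and let $\Lambda$ range over Lorentz transformations near the identity. Both $\mathcal E(\Lambda_*V)$ and $\mathcal E'(\Lambda_*V)$ are nonnegative and vanish at the identity. So their difference $\phi(\Lambda\partial_0)$ is stationary there. Hence $\phi(\partial_i)=0$, and $\mathcal E'=\mathcal E$.

*Part 3.* Return to the coordinates of Proposition 2.5. By (2.3), (2.6) and (2.7), $E_r(S)=O(r^{1-\epsilon})$. If $X_r+b$ lies in the future cone, then $b^0\ge|\vec b|+r-O(r^{1-q})$. The translation adds to $E_r(S)$ the amount
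$$m(a^0b^0-a\cdot\vec b)\ge ma^0(b^0-|\vec b|)\ge(e-o(1))r.\qquad\square$$

## 6. Proof of Theorem 1.4

Let $e_0$ be a future unit timelike vector at $o$. Let $\mathsf E_{ij}=W_{i0j0}$ and $\mathsf B_{ij}$ be the electric and magnetic parts of the Weyl tensor. We identify them with the degree two harmonics $\mathsf E(\widehat X,\widehat X)$ and $\mathsf B(\widehat X,\widehat X)$. The sign convention for $\mathsf B$ is fixed in (6.3).

For $a\in\mathbb R^3$ put $\tau_0=-a\cdot\widehat X$, and define $\mathcal L$ by $du\wedge d\tau_0=(\mathcal Lu)\widehat\mu$. This is the derivative along a rotation field with axis $a$ and angular speed $|a|$. Set
$$\Phi_a=\frac1{a^0}\Big(1-\frac13\mathcal L^2\Big)\mathsf E+\frac13\mathcal L\mathsf B .$$

**Lemma 6.1.** *One can choose $e_0$ so that $\Phi_a\ne0$ for all $a$.*

*Proof.* Suppose $\Phi_a=0$. Split $\mathsf E$ and $\mathsf B$ into parts of weight $n=0,1,2$ under rotations about $a$, using any axis if $a=0$. On weight $n$, the operator $\mathcal L$ is skew and $\mathcal L^2=-n^2|a|^2$. Thus
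$$|\mathsf E_n|=\frac{n\,a^0|a|}{3+n^2|a|^2}\,|\mathsf B_n|.$$
Since $a^0|a|\le|a|^2+\frac12$, the three factors are at most $0$, $1$ and $\frac12$. Therefore
$$|\mathsf B_0|^2+\tfrac34|\mathsf B_2|^2\le|\mathsf B|^2-|\mathsf E|^2. \tag{6.1}$$
The right side is a curvature invariant, independent of $e_0$.

Boost $e_0$ with rapidity $\chi\to\infty$ toward a null direction that is not principal. In the boosted frames, $\exp(-2\chi)(\mathsf E,\mathsf B)$ converges to the part of top boost weight. This is a pair of nonzero, mutually orthogonal matrices that both annihilate the boost axis.

If the lemma were false, (6.1) would hold for each $\chi$ with some axis. Pass to a subsequence along which the axes converge to $\nu$. The limiting pair then has pure weight one, so it consists of symmetric products $\nu\odot u$ and $\nu\odot u'$, with $\nu,u,u'$ nonzero and mutually orthogonal. Their kernels are spanned by $u'$ and $u$ respectively. This contradicts the existence of a common null vector. $\square$

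Fix such an $e_0$. We use the following small sphere limit.

**Lemma 6.2** ([CWY3, Theorem 1.2]). *In a vacuum spacetime, consider the cuts of the future light cone of $o$ at affine distance $r$, normalized by $e_0$. For each $T_0$, there are isometric embeddings $(0,r\widehat X)+O(r^3)$ that solve the optimal embedding equation to leading order and have Wang–Yau energy $r^5F_0(a)+o(r^5)$. Here*
$$F_0(a)=\frac1{90}\Big(\mathsf Q(e_0,e_0,e_0,T_0)+\frac{|\mathsf E|^2}{2a^0}\Big),$$
*and $\mathsf Q$ is the Bel–Robinson tensor. If $\mathsf Q(e_0,e_0,e_0,\cdot)$ is timelike, then $F_0$ has a unique minimizer $a_*$.*

On a future null vector with spinor $\zeta$, the covector $\mathsf Q(e_0,e_0,e_0,\cdot)$ is a positive multiple of $|\Psi_{ABCD}\zeta^D|^2$, where $\Psi$ is the Weyl spinor. This can vanish only if the Weyl tensor is zero or of type N. So the covector is timelike in our case, and $F_0>0$.

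Put $\varphi=\Phi_{a_*}\in\mathcal F$. By Lemma 6.1, there is a closed ball $\mathcal B$ centered at $a_*$ on which
$$\int\varphi\,\Phi_a\,\widehat\mu>0. \tag{6.2}$$

Take normal coordinates $y$ at $o$ with $\partial_0=e_0$, and substitute $y=r(\partial_0+x)$. The spacetime metric divided by $r^2$ becomes $\eta+h_r$, where $h_r=O(r^2)$ is smooth in $(r,x)$.

Let $\Sigma_{r,s}$ be the surface $x=\iota_s:=X[\widehat\sigma,s\varphi]$. It is smooth by elliptic regularity [N], and it bounds a spacelike ball for small $(r,s)$. For $s=0$ it is the cut in Lemma 6.2.

By Lemma 2.1 with a larger $l$, the rescaled data of $\Sigma_{r,s}$ depend smoothly on $(r,s)$. Apply Lemma 2.2 to them. All resulting quantities are smooth in $(r,s,a)$.

**Proposition 6.3.** *In the rescaled metric, the following hold uniformly for small $s$ and $a\in\mathcal B$.*

1. *$\rho$, $j$ and $X-\iota_s$ are $O(r^2)$, and $E(K)=O(r^4)$ for each Killing field $K$.*
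2. *$r^{-4}F$ extends continuously to $r=0$, and equals $F_0(a)$ at $r=s=0$.*
3. *$\rho+2j(\nabla\tau)=-r^2\big(\Phi_a+O(r+|s|)\big)$.*

*Proof.* (1) At $r=0$ the physical surface is $\iota_s$ in Minkowski space. Uniqueness in Lemma 2.2 gives $X=\iota_s$ and $\rho=j=0$ for all $a$. The first bounds follow because $h_r=O(r^2)$.

Lemma 2.4 gives $E(K)=Q(h_r,K)+O(r^4)$. The vacuum equations give $\dot G(h_r)=O(r^4)$, so $Q(h_r,K)=O(r^4)$.

(2) The extension exists because $F$ is smooth and $O(r^4)$. By (2.1) and part 1, $w=O(r^4)$, and hence $\operatorname{div}j=O(r^4)$.

At $s=0$, both our embedding and that of Lemma 6.2 thus solve the equation to leading order. Their rescaled time functions differ by $O(r^2)$. The leading equation is affine in this difference, so $\operatorname{div}j=O(r^3)$ along the segment joining them. By (2.2), the rescaled energies differ by $O(r^5)$.

(3) By smoothness we may take $s=0$. Write $\rho=r^2\rho_2+O(r^3)$ and $j=r^2j_2+O(r^3)$. The physical and reference surfaces are isometric, and both have trace-free second fundamental forms of size $O(r^2)$. The Gauss and Ricci equations therefore give
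$$\tfrac14\big(|H_0|^2-|H|^2\big)=-r^2\mathsf E+O(r^3),\qquad d(\alpha_H-\alpha_{H_0})=r^2\mathsf B\,\widehat\mu+O(r^3). \tag{6.3}$$
In particular $\rho_2=-\mathsf E/a^0$.

Since $\operatorname{div}j_2=0$, we can write $j_2=*d\psi$. Taking the exterior derivative of the definition of $j$ gives $\widehat\Delta\psi=\mathcal L\rho_2+\mathsf B$. The right side has degree two, so we may take $\psi=-\frac16(\mathcal L\rho_2+\mathsf B)$. Finally $j_2(\nabla\tau_0)=\mathcal L\psi$, and $\rho_2+2\mathcal L\psi=-\Phi_a$. $\square$

We now finish the proof. The function $F_0$ is strictly larger on $\partial\mathcal B$ than at $a_*$. By part 2, for small $r>0$ and small $s$, the function $F(r,s,\cdot)$ attains its minimum over $\mathcal B$ at an interior point. Choose such a point $a$.

By Lemma 2.2 the resulting pair is optimal, with $m=F\asymp r^4$. Its projection along $T_0$ is close to an ellipsoid and hence convex. Since $X^0=s\varphi+O(r^2)$, Lemma 2.3 and Proposition 6.3 give
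$$E(S)=-\frac{sr^2}{8\pi a^0}\Big(\int\varphi\,\Phi_a\,\widehat\mu+O(r+|s|)\Big)+O(r^4).$$
Fix a small $s>0$. By (6.2), $E(S)=-4\kappa_rr^2$ for small $r$, with $\kappa_r$ between two positive constants.

Returning to the physical scale multiplies the energy of a field homogeneous of degree $n$ by $r^{n+1}$. For $\Sigma_r=\Sigma_{r,s}$ we obtain
$$m\asymp r^5,\qquad E(L)=O(r^6),\qquad E(S)=-4\kappa_rr^4,\qquad E(I_{b'})=O(r^5).$$
The last bound uses only that $\rho$ and $j$ are $O(r^2)$ in the rescaled metric.

Every $K\in\mathfrak c$ has an expansion
$$K(b+X)=K(b)+L(X)+\tfrac14(\operatorname{div}K)(b)\,X+I_{b'}(X),$$
with $L$ a Lorentz generator. This proves (1.3). The last assertion follows from $\operatorname{div}S=4$ and $(\operatorname{div}I)(b)=8b^0$. $\square$

## 7. Conclusion

The finiteness and conservation theorems of [MY] extend to the whole conformal algebra, with the single evolution law (1.2). The four new charges are nonlinear functions of the other eleven. They are singled out by positivity and minimality. The unmodified scaling and inversion energies can be negative even in vacuum, with positive mass and with the reference surface inside the future light cone.

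Two questions remain. Theorem 1.4 does not cover points of type N. Also, its embeddings are optimal in the sense of [CWY2, MY], that is, critical points of the Wang–Yau energy. We have not determined whether they are global minimizers.
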